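\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark}{Remark}

\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\N{{\mathbb N}}
\def\S{\widehat{\mathbb C}}
\def\a{\alpha}
\def\e{\varepsilon}
\def\id{\mathrm{id}}

\begin{document}

\title[Siegel disks and slow growth.]{The Growth of a Meromorphic Function of Order Zero Sharply Limits the Rotation Numbers of Its Siegel Disks.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be meromorphic in $\C$, not a M\"obius map, with a Siegel disk whose rotation number has approximants $p_n/q_n$. Douady's conjecture, now a theorem, says that $\sum(\log q_{n+1})/q_n<\infty$ if $f$ is rational, that is, if $T(r,f)=O(\log r)$. Geyer proved the same for entire functions of order less than $1/2$.

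We show that for meromorphic functions no growth condition weaker than $T(r,f)=O(\log r)$ gives this conclusion, and we find the restriction that takes its place. If $f$ has order zero and logarithmic order $\kappa\in[1,\infty]$, then $\log q_{n+1}\leq q_n^{2-1/\kappa+o(1)}$. The exponent is attained for every $\kappa$.
\end{abstract}

\maketitle

\section{Introduction.}

Throughout, $\a$ is an irrational number with approximants $p_n/q_n$. It is a Brjuno number if $\sum(\log q_{n+1})/q_n<\infty$. We write $T(r,f)$ for the Nevanlinna characteristic, $f^j$ for the $j$-th iterate, and $\D_r=B(0,r)$.

\begin{definition}
A function $f$, meromorphic in $\C$, \emph{realizes} $\a$ if it is not a M\"obius map, $f(0)=0$, $f'(0)=e^{2\pi i\a}$, and $f$ is linearizable at $0$.
\end{definition}

Every germ with a Brjuno rotation number is linearizable \cite{Br}. Douady \cite{D} conjectured that rational maps realize only Brjuno numbers. This was proved by Yoccoz \cite{Y} for quadratic polynomials, by Dudko, Luo and Zhang \cite{DLZ} for all polynomials, and by Geyer \cite{G1} for rational maps and for meromorphic functions with finitely many singular values.

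Herman and Yoccoz asked what happens for transcendental entire functions \cite[Problem 2.83(a)]{HL}. The relevance of growth was already seen by Cremer (see \cite[Section 1.4]{G2}). Geyer \cite{G2} showed that every irrational number is realized by an entire function, but that an entire function realizing a non-Brjuno number has lower order at least $1/2$. He also asked whether finite order is possible.

We address the meromorphic form of this problem: for which rates of growth does Douady's conjecture remain true, and what replaces it when it fails? Recall that $T(r,f)=O(\log r)$ characterizes rational maps. The first answer is that the conjecture survives for no other rate.

\begin{theorem}\label{slow}
Let $\psi(r)\to+\infty$. There is a transcendental meromorphic function $f$, with $T(r,f)\leq\psi(r)\log r$ for large $r$, that realizes a non-Brjuno number. One can even have $\sup_n(\log q_{n+1})/q_n=\infty$.
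\end{theorem}

\begin{definition}
The exponent of $\a$ and the logarithmic order of $f$ are
$$\tau(\a)=\limsup_{n\to\infty}\frac{\log\log q_{n+1}}{\log q_n},\qquad
\kappa(f)=\limsup_{r\to\infty}\frac{\log T(r,f)}{\log\log r}\in[1,\infty].$$
\end{definition}

Brjuno numbers satisfy $\tau(\a)\leq1$. Our second answer covers all functions of order zero, with no assumption on their poles or singular values.

\begin{theorem}\label{exponent}
If a meromorphic function $f$ of order zero realizes $\a$, then
$$\tau(\a)\leq 2-\frac1{\kappa(f)}.$$
For every $\kappa\in[1,\infty]$, equality holds for some transcendental $f$ of order zero with $\kappa(f)=\kappa$.
\end{theorem}

Closer to the rational case, we obtain the exact order of magnitude.

\begin{theorem}\label{fine}
Let $\Theta$ be positive, nondecreasing and unbounded, with $\Theta(x^2)=O(\Theta(x))$. If $f$ realizes $\a$ and $T(r,f)=O(\Theta(\log r)\log r)$, then
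$$\log q_{n+1}=O\big(q_n\Theta(q_n)\big).$$
For every positive function $\e(q)\to0$, there are such $f$ and $\a$ for which $\log q_{n+1}\geq\e(q_n)q_n\Theta(q_n)$ infinitely often.
\end{theorem}

\begin{remark}
Our examples have infinitely many poles, so they do not answer Geyer's question for entire functions. Also, we determine how Liouville a realized number can be, and not the set of all realized numbers.
\end{remark}

\section{Statement of results.}

The three theorems follow from one inequality and one existence statement.

\begin{proposition}\label{upper}
Assume $f$ realizes $\a$. There is a constant $C$ such that for all large $n$ and all $t\geq C\log q_n$,
\begin{equation}\label{main}
\log q_{n+1}\leq\frac{Cq_n}{t}\Big(T(e^t,f)+\frac{q_n}{\log q_n}\,T(q_n^C,f)\Big).
\end{equation}
\end{proposition}

No growth assumption is made here. For instance, $\tau(\a)<\infty$ whenever $f$ has finite order.

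\begin{proposition}\label{lower}
Let $\Theta$ be positive and nondecreasing, and let $\e(q)\to0$. Let $\nu:\N\to\N$ satisfy
$$\nu(q)\to\infty,\qquad\nu(q)=o\Big(\frac q{\log q}\Big),\qquad
\nu(q)=o\Big(\Theta\Big(\frac{cq}{\nu(q)}\Big)\Big)\ \text{ for every }c>0.$$
Then some transcendental meromorphic $f$ with $T(r,f)=o(\Theta(\log r)\log r)$ realizes a number for which $\log q_{n+1}\geq\e(q_n)\nu(q_n)q_n$ infinitely often.
\end{proposition}

\subsection{Strategy of the proof.}

A parabolic point with $\nu$ cycles of petals should divide by $\nu$ the effect of a large partial quotient on the size of nearby Siegel disks. This is the phenomenon behind the factor $1/(d-1)$ conjectured by Buff and Ch\'eritat \cite{BC} in degree $d$. In section \ref{pole}, we create such a point by placing inside a Siegel disk an exponentially weak pole of order $\nu$. The perturbed Siegel disk has a boundary point at distance $e^{-cq/\nu}$ from the pole, and the next pole is placed there. In section \ref{limit}, the poles converge to a point, which becomes the essential singularity. Inserting large partial quotients one after another is a scheme familiar from \cite{ABC}.

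Inequality (\ref{main}) is proved in sections \ref{near} and \ref{proofmain} by estimating the capacity of the region where $f^q$ is close to the identity. The idea of bounding a Dirichlet energy on this region by the number of singular values is Geyer's \cite{G1}. Here there may be infinitely many singular values, so we replace $f$ near its essential singularity by an almost conformal map, at two different scales. The classical results we need are stated in the appendix.

\subsection{Deduction of the theorems.}

For theorem \ref{slow}, choose $\Theta$ nondecreasing and unbounded, with $\Theta(x)\leq\min(x,\psi(e^x))$ for large $x$. Apply proposition \ref{lower} with $\nu(q)=\lceil\Theta(\sqrt q)^{1/2}\rceil$ and $\e=\nu^{-1/2}$.

The bound in theorem \ref{exponent} is (\ref{main}) with $t=q_n^{1/\kappa(f)}$ if $\kappa(f)<\infty$, and with $t=C\log q_n$ otherwise. For the examples, use theorem \ref{slow} with $\psi(r)=\log\log r$ if $\kappa=1$. If $\kappa>1$, use proposition \ref{lower} with $\e(q)=1/\log q$ and
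$$\Theta(x)=x^{\kappa-1},\ \ \nu(q)=\Big\lceil\frac{q^{1-1/\kappa}}{\log q}\Big\rceil\ \ (\kappa<\infty),\qquad
\Theta(x)=e^{\sqrt x},\ \ \nu(q)=\Big\lceil\frac q{\log^3q}\Big\rceil\ \ (\kappa=\infty).$$
We get $f$ of order zero with $\kappa(f)\leq\kappa$ and $\tau(\a)\geq2-1/\kappa$. By the bound, both are equalities.

The bound in theorem \ref{fine} is (\ref{main}) with $t=q_n$. For the examples, we may assume $\e\geq1/\Theta$. Since $\Theta(x)$ is bounded by a power of $\log x$, proposition \ref{lower} applies with $\nu=\lceil\sqrt\e\,\Theta\rceil$ and with $\sqrt\e$ in place of $\e$.

\section{Cancelling resonances with a pole.\label{pole}}

\subsection{A preliminary lemma.}

\begin{lemma}\label{average}
Fix $\rho,\eta>0$. For a sequence of integers $q\to\infty$, let $g$ be holomorphic on $\D_{\rho e^{2\eta}}$, with $g(0)=0$ and $g'(0)=\zeta$ a primitive $q$-th root of unity. Assume $\sup|g(w)-\zeta w|=o(1/q)$. Let $k=k(q)\geq1$ be such that the coefficient of $w^{jq+1}$ in $g^q$ vanishes for $1\leq j<k$. Then there are univalent maps $\chi$ on $\D_\rho$, fixing $0$ and tending uniformly to the identity, such that
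$$g(\chi(w))=\chi(\zeta w)+O(e^{-\eta kq}).$$
\end{lemma}

\begin{proof}
If $g^q(w)=w+bw^{m+1}+\cdots$ with $b\neq0$, then $g\circ g^q=g^q\circ g$ gives $\zeta^m=1$. Hence $g^q(w)=w+O(w^{kq+1})$. On $\D_{\rho e^{3\eta/2}}$ we have $g^j(w)=\zeta^jw+o(1)$, uniformly for $j\leq q$. By Schwarz's lemma, $g^q-\id=O(e^{-\eta kq})$ on $\D_{\rho e^{\eta/2}}$. The map $h=\frac1q\sum_{j=0}^{q-1}\zeta^{-j}g^j$ tends to the identity, and
$$h\circ g-\zeta h=\frac\zeta q\,(g^q-\id).$$
Take $\chi=h^{-1}$.
\end{proof}

\subsection{One perturbation.}

\begin{proposition}\label{step}
Let $f$ be a rational map realizing a number $\a=[0;a_1,a_2,\ldots]$ of bounded type, with a bounded Siegel disk $\Delta$. Let $K\subset\Delta$ be compact, and let $\Omega$ be an open set that meets $\partial\Delta$. There are $a\in\Omega\cap\Delta\setminus\{0\}$ and $\eta>0$ with the following property.

Let $q=q_n$, and let $\nu=\nu_n\geq3$ be integers with $\nu=o(q)$. Set
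$$A=\lfloor e^{\eta\nu q/2}\rfloor,\qquad\a_n=[0;a_1,\ldots,a_n,A,1,1,\ldots],\qquad\delta=e^{-\eta q/(4\nu)}.$$
For large $n$, there is a rational function $H_n$ of degree $\nu$, whose only pole is $a$, with $H_n(0)=1$, such that:
\begin{itemize}
\item[a)] the supremum of $|H_n-1|$ outside $B(a,\delta)$ tends to $0$ as $n\to\infty$;
\item[b)] the map $f_n=e^{2\pi i(\a_n-\a)}H_nf$ has a Siegel disk $\Delta_n$ centered at $0$, and $K\subset\Delta_n\Subset\Delta$;
\item[c)] $\partial\Delta_n$ meets $B(a,\delta)$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\phi:\D\to\Delta$ conjugate the rotation to $f$. Choose $a\in\Omega\cap\Delta$ so close to $\partial\Delta$ that $K\subset\phi(\D_r)$, where $r=|\phi^{-1}(a)|>0$. Set $D_j=\D_{re^{j\eta}}$, with $\eta$ so small that $K\subset\phi(D_{-6})$ and $D_6\Subset\D$. Set
$$\zeta=e^{2\pi ip_n/q},\qquad\epsilon=e^{-\eta q/2}.$$
We write $O^*(x)$ for a quantity bounded by $e^{o(q)}x$. Such a bound absorbs the factors $C^\nu q^C$.

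\medskip\noindent{\bf Step 1.} \emph{A coordinate.} Let $\tilde f=\zeta e^{-2\pi i\a}f$. On $D_6$, we have $\phi^{-1}\circ\tilde f\circ\phi(w)=\zeta w+O(q^{-2})$. Lemma \ref{average} with $k=1$ gives univalent maps $\Phi$ on $D_4$, fixing $0$ and tending to $\phi$, with
$$\tilde f(\Phi(w))=\Phi(\zeta w)+O(\epsilon^2).$$
Let $w_0=\Phi^{-1}(a)$, so that $|w_0|\to r$. Define
$$X(w)=\frac{w^q}{w^q-w_0^q},\qquad B(w)=\frac{\Phi(\zeta w)}{\zeta w\,\Phi'(\zeta w)},\qquad
W_s=\Big\{w:\Big|\log\Big|\frac w{w_0}\Big|\Big|\geq\frac sq\Big\}.$$
On $\overline D_3$, the functions $B$ and $1/B$ are uniformly bounded and $\Phi$ is uniformly bi-Lipschitz. We have $|X|\leq3$ on $W_1$ and on the circle $|w-w_0|=|w_0|/q$.

\medskip\noindent{\bf Step 2.} \emph{A family of perturbations.} Let $\|\cdot\|$ be the sum of the moduli of the coefficients of a polynomial. Let $\mathcal P$ be the compact convex set of polynomials
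$$P(x)=\epsilon x^\nu+P_1(x),\qquad\deg P_1<\nu,\quad P_1(0)=0,\quad\|P_1\|\leq\epsilon/2.$$
All estimates below are uniform in $P\in\mathcal P$. Let $\sum_{j=1}^\nu c_j(z-a)^{-j}$ be the principal part at $a$ of $\big((P\circ X)/B\big)\circ\Phi^{-1}$. Then $c_\nu\neq0$. Cauchy's formula on the above circle gives $|c_j|\leq C3^\nu\epsilon\,(C/q)^j$. Set
$$G(z)=\sum_{j=1}^\nu c_j\big((z-a)^{-j}-(-a)^{-j}\big),\qquad f_P=(1+G)\tilde f.$$
Since $\delta^{-\nu-1}\leq e^{\eta q/3}$, we have
\begin{equation}\label{core}
|G|+|G'|=O^*(e^{-\eta q/6})\quad\text{outside }B(a,\delta).
\end{equation}
Moreover, $G\circ\Phi=O^*(\epsilon)$ on $W_1\cap\overline D_3$. On this set, $g=\Phi^{-1}\circ f_P\circ\Phi$ is therefore defined, and
$$g(w)=\zeta w\big(1+k(w)\big)+O^*(\epsilon^2),\qquad\text{where }k=B\cdot(G\circ\Phi)=O^*(\epsilon).$$
Cauchy's estimate gives $k'=O^*(\epsilon)$ within distance $c/q$ of $W_3\cap\overline D_2$. By induction on $j\leq q$, the points of $W_3\cap\overline D_2$ satisfy $g^j(w)=\zeta^jw+O^*(\epsilon)$, and then
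$$g^q(w)=w+w\sum_{j=0}^{q-1}k(\zeta^jw)+O^*(\epsilon^2).$$

The only pole of $k$ in $D_4$ is $w_0$, and $k$ has the same principal part there as $P\circ X$. So $\sum_jk(\zeta^jw)-P(X(w))$ is a holomorphic function of $w^q$ on $D_4$. It vanishes at $0$ and is $O^*(\epsilon)$ on $\partial D_3$. By Schwarz's lemma, it is $O^*(\epsilon^3)$ on $\overline D_2$. Thus
\begin{equation}\label{return}
g^q(w)=w\big(1+P(X(w))\big)+O^*(\epsilon^2)\quad\text{on }W_3\cap\overline D_2.
\end{equation}

\medskip\noindent{\bf Step 3.} \emph{Choice of $P$.} On the disk $|w|\leq|w_0|e^{-3/q}$, the function $g^q(w)/w-1-P(X(w))$ is holomorphic, vanishes at $0$, and is $O^*(\epsilon^2)$. Its average over the rotations $w\mapsto\zeta^jw$ is a function of $(w/w_0)^q=X/(X-1)$. Hence this average is a holomorphic function of $X$ for $|X|\leq1/30$. Let $J_P$ be its Taylor polynomial of degree $\nu-1$ in $X$. Then $J_P(0)=0$ and $\|J_P\|=O^*(\epsilon^2)$.

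For large $n$, the continuous map $P\mapsto\epsilon x^\nu-J_P$ sends $\mathcal P$ into itself. Let $P$ be a fixed point, given by Brouwer's theorem. The average of $g^q(w)/w-1$ is then $O(w^{\nu q})$. In other words, the coefficient of $w^{jq+1}$ in $g^q$ vanishes for $1\leq j<\nu$. We set $H_n=1+G$. Property a) follows from (\ref{core}). Note that
$$f_n=e^{2\pi i(\a_n-p_n/q)}f_P,\qquad|\a_n-p_n/q|\leq\frac1{Aq^2}.$$

\medskip\noindent{\bf Step 4.} \emph{The Siegel disk contains $K$.} Apply lemma \ref{average} to $g$ on $D_{-1}$, with $k=\nu$. We get univalent maps $\Psi$ on $D_{-3}$, fixing $0$ and tending to $\phi$, such that on $D_{-4}$,
$$\Psi^{-1}\circ f_n\circ\Psi(w)=e^{2\pi i\a_n}w+O\Big(e^{-\eta\nu q}+\frac1{Aq^2}\Big)=e^{2\pi i\a_n}w+o\Big(\frac1A\Big).$$
For large $n$, all partial quotients of $\a_n$ are at most $A$. Hence $|e^{2\pi ij\a_n}-1|\geq1/(Aj)$ for all $j\geq1$. By proposition \ref{siegel}, orbits that start in $\Psi(D_{-5})$ remain in $\Psi(D_{-4})$. So $\Delta_n$ exists and contains $\Psi(D_{-5})\supset K$.

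\medskip\noindent{\bf Step 5.} \emph{The Siegel disk reaches $B(a,\delta)$.} Since $\nu\geq3$, we have $1/A=O(\epsilon^2)$. So (\ref{return}) also holds with $\Phi^{-1}\circ f_n\circ\Phi$ in place of $g$. On $\partial D_1$, the function $X-1$ is exponentially small, so that $P(X)=P(1)+o(\epsilon)$. As $\operatorname{Re}P(1)\geq\epsilon/2$, the map $f_n^q$ sends $\Phi(\partial D_1)$ outside $\Phi(\overline D_1)$.

Consider the union of the invariant subdisks of $\Delta_n$ that lie in $\Phi(D_1)$. Its closure is forward invariant and lies in $\Phi(\overline D_1)$, so it misses $\Phi(\partial D_1)$. This union is therefore all of $\Delta_n$, and $\overline\Delta_n\subset\Phi(D_1)$. This proves b).

By (\ref{core}), $f_n$ has no critical point in $\Phi(D_1)\setminus B(a,\delta)$. By proposition \ref{zhang}, it has one on $\partial\Delta_n$. This proves c).
\end{proof}

\section{Proof of proposition \ref{lower}.\label{limit}}

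Start with $F_0(z)=e^{2\pi i\beta_0}z(1+z)$, where $\beta_0=[0;1,1,\ldots]$. Let $K=\overline\D_b$ be a disk contained in its Siegel disk, and let $\Omega_0$ be a disk that meets the boundary of the Siegel disk and is disjoint from $K$.

We apply proposition \ref{step} repeatedly, with $\nu_n=\nu(q_n)$. At stage $k\geq1$, we apply it to $F_{k-1}$, $K$ and $\Omega_{k-1}$, with a large index $n_k>n_{k-1}+1$. We obtain a function $R_k$ of degree $d_k=\nu(q_{n_k})$ with pole $z_k$, a number $\beta_k$ of bounded type, and a disk $\Omega_k=B(z_k,\delta_k)$. The map
$$F_k=e^{2\pi i\beta_k}z(1+z)R_1\cdots R_k$$
has a bounded Siegel disk that contains $K$ and whose boundary meets $\Omega_k$.

At each stage, $z_k$ and $\eta$ are fixed before $n_k$ is chosen. We have $z_k\neq z_{k-1}$, since $z_{k-1}$ is a pole of $F_{k-1}$. With $q=q_{n_k}$, set $x_k=\frac12\log(1/\delta_k)=\eta q/(8d_k)$. By the assumptions on $\nu$, we can take $n_k$ so large that:
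\begin{itemize}
\item $\overline\Omega_k\subset\Omega_{k-1}\setminus\{z_{k-1}\}$, and $|R_k-1|\leq2^{-k}$ outside $\Omega_k$;
\item $d_k\leq2^{-k}\Theta(x_k)$ and $d_ke^{-x_k}\leq2^{-k}$;
\item the new partial quotient satisfies $\log A\geq\e(q)\nu(q)q$.
\end{itemize}

The numbers $\beta_k$ converge to an irrational $\a$, which satisfies the required inequality at each index $n_k$. The disks $\Omega_k$ shrink to a point $z_\infty$. The maps $F_k$ converge on $\S\setminus\{z_\infty\}$ to a meromorphic function $F$, which has a pole at each $z_k$. The linearizing maps of $F_k$, normalized by derivative $1$ at $0$, are univalent on $\D_b$. A limit of these maps linearizes $F$.

Let $\mu(z)=z/(z-z_\infty)$ and $f=\mu\circ F\circ\mu^{-1}$. Then $f$ is transcendental, meromorphic in $\C$, and realizes $\a$. The function $R_k\circ\mu^{-1}$ has degree $d_k$ and equals $1$ at $0$. Its zeros and poles have modulus at least $b/(2\delta_k)$. So $F\circ\mu^{-1}$ is a rational function times a quotient of two canonical products of genus zero, and
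$$T(e^x,f)\leq O(x)+2\sum_kd_k\log\Big(1+\frac2b\,e^{x-2x_k}\Big).$$
The terms with $x_k>x$ are $O(2^{-k})$. Those with $x_k\leq x$ are $O(2^{-k}x\,\Theta(x))$. Each individual term is $O(x)$, and $\Theta\to\infty$. Hence $T(e^x,f)=o(x\,\Theta(x))$. \qed

\section{Maps close to the identity.\label{near}}

\subsection{Definitions.}

Let $E\subset\C$ be a finite set with $m\geq2$ points, and let $d(z)=\operatorname{dist}(z,E)$. The \emph{$d$-distance} on $\C\setminus E$ is the path distance for the metric $|dz|/d(z)$.

\begin{definition}
Given a map $F:\S\to\S$, a point $z\in\C\setminus E$ is \emph{$\eta$-good} if it lies on a continuum of diameter at least $d(z)/10$ on which $|F-\id|\leq\eta d$.
\end{definition}

\subsection{Two technical lemmas.}

\begin{lemma}\label{cell}
For each $\eta\in(0,1/10)$, there is $\eta'\in(0,\eta)$ with the following property. Let $F:\S\to\S$ be nonconstant and $(1+\eta')$-quasiregular, with all its finite critical values in $E$. On the set of points within $d$-distance $20$ of an $\eta'$-good point, $F$ is injective and $|F-\id|\leq\eta d$.
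\end{lemma}

\begin{proof}
We first prove the conclusion on $B(z,d(z)/2)$ for a good point $z$. Normalize so that $z=0$ and $d(z)=1$. There is a continuum $\gamma\subset\overline\D_{1/20}$, joining $0$ to the boundary of this disk, on which $|F-\id|\leq2\eta'$. As $\D$ contains no critical value, $F^{-1}$ has a quasiconformal branch $h:\D\to\S$ that maps $F(\gamma)$ onto $\gamma$.

Let $\eta'\to0$. The maps $h$ are normalized at three well separated points of $F(\gamma)$, so they form a normal family. Every limit is conformal and equals the identity on a nondegenerate continuum. Hence $h\to\id$, which proves our first claim.

In particular, all points of $B(z,d(z)/4)$ are $\eta$-good. Repeating this a bounded number of times, we reach $d$-distance $20$. Finally, if two points $y,y'$ of the set have the same image, then $|y-y'|\leq\eta(d(y)+d(y'))$. So $|y-y'|<d(y)/2$, and $y=y'$ by the local injectivity.
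\end{proof}

\begin{lemma}\label{test}
Let $V\subset\C$ be connected. There is a locally Lipschitz function $v:\C\setminus E\to[0,1]$, equal to $1$ on $V\setminus E$ and to $0$ at $d$-distance at least $6$ from $V\setminus E$, with $\int|\nabla v|^2\leq Cm$. The constant $C$ is universal.
\end{lemma}

\begin{proof}
Let $z\notin E$, and let $a\in E$ be a nearest point. Call $z$ thick if some $a'\in E$ satisfies $d(z)/10\leq|a'-a|\leq10d(z)$. At such a point, the hyperbolic density of $\C\setminus\{a,a'\}$ is at least $c/d(z)$, and so is that of $\C\setminus E$. By the Gauss--Bonnet formula, the integral of $d^{-2}$ over the thick points is at most $Cm$.

To any other point $z$, associate the cluster $Q=E\cap B(a,d(z)/10)$. Two clusters are disjoint or nested, so there are at most $2m$ of them. Fix $a_Q\in Q$. Then $z$ belongs to the annulus
$$A_Q=\big\{y:\ 4\operatorname{diam}Q<|y-a_Q|<\tfrac14\operatorname{dist}(a_Q,E\setminus Q)\big\},$$
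on which $d(y)\geq\frac34|y-a_Q|$.

Let $V'$ be the union of $V\setminus E$ and of all circles in the annuli $A_Q$, centered at $a_Q$, that meet $V$. It lies within $d$-distance $5$ of $V\setminus E$. Let $v$ be the positive part of $1$ minus the $d$-distance to $V'$. Then $|\nabla v|\leq1/d$.

The set $I=\{|z-a_Q|:z\in V\}$ is an interval. In $A_Q$, up to a null set, $\nabla v$ is nonzero only where $|y-a_Q|$ is outside $I$ but within a factor $e^6$ of $I$. So each $A_Q$ contributes a bounded amount to the integral.
\end{proof}

\subsection{Harmonic measure.\label{harmonic}}

Let $U\subset\C$ be a bounded open set containing a circle $\Gamma$. Let $\omega$ be the harmonic measure of $\Gamma$ in $U$. It minimizes the Dirichlet integral among the functions of $H^1_0(U)$ equal to $1$ on $\Gamma$. Set $\mathcal E=\int|\nabla\omega|^2$. We use the following standard facts, where $0<s<1$.
\begin{itemize}
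\item The set $\{z\in U:\omega(z)>s\}$ is open and connected.
\item If $u\leq0$ is subharmonic on $U$ and $u\leq-L$ on $\Gamma$, then $u\leq-L\omega$.
\item If $\Gamma$ has radius at least $b/2$ and $U\subset\D_{2M}$, then $\mathcal E\geq c(b,M)>0$.
\item If $w\in H^1_0(U)$ equals $1$ on $\Gamma$, then
\begin{equation}\label{flux}
\int\nabla\omega\cdot\nabla w=\mathcal E;\qquad\text{in particular,}\qquad\int_{\omega\leq s}|\nabla\omega|^2=s\,\mathcal E.
\end{equation}
\end{itemize}
Points have zero capacity. So a bounded function with finite Dirichlet integral that vanishes outside a compact subset of $U\cup E$ belongs to $H^1_0(U)$.

\subsection{Removing the essential singularity.}

\begin{lemma}\label{cap}
Assume $f$ realizes $\a$. For large $\rho$, there is a quasiregular map $\S\to\S$, equal to $f$ on $\D_\rho$, with dilatation $1+O(\rho^{-2})$ and with $O\big(T(\rho^3,f)/\log\rho\big)$ critical values.
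\end{lemma}

\begin{proof}
Let $T=T(\rho^3,f)$, so that $T\geq\log\rho$. By Nevanlinna's factorization, $f=f_1/f_2$ on $\D_{\rho^3}$, where $f_1,f_2$ are holomorphic, bounded by $1$, and $|f_2(0)|=e^{-T}$. On $\D_{\rho^3/2}$, the function $f'f_2^2=f_1'f_2-f_1f_2'$ is bounded by $1$. Hence so is $h=f'f_2^3$, and $|h(0)|=e^{-3T}$.

By proposition \ref{cartan}, there are $\rho'\in[\rho,2\rho]$ and $\theta=e^{-CT}$ such that $|h|\geq2\theta$ on $\partial\D_{\rho'}$. Since $|h'|\leq1$ nearby, $|h|\geq\theta$ on the annulus $\mathcal A=\{\rho'\leq|z|\leq\rho'+\theta\}$. Thus $|f_2|\geq\theta$ and $|f'|\geq\theta$ on $\mathcal A$.

Let $J$ be the least integer with $\rho^{-J}\leq\theta^5\rho^{-2}$, so that $J=O(T/\log\rho)$. The Taylor polynomials of degree $J$ of $f_1$ and $f_2$ approximate them within $\rho^{-J}$ on $\D_{3\rho}$, and so do their derivatives. Their quotient $R$ satisfies, on $\mathcal A$,
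$$\theta^{-1}|R-f|+|R'-f'|\leq C\rho^{-J}\theta^{-4}\leq C\rho^{-2}|f'|.$$
Take the map equal to $f$ inside $\mathcal A$, to $R$ outside $\mathcal A$, and to $f+\theta^{-1}(|z|-\rho')(R-f)$ on $\mathcal A$. Its dilatation is $1+O(\rho^{-2})$. By Rouch\'e's theorem, $f_2$ has at most $J$ zeros in $\D_{\rho'}$. So the map has at most $2J$ poles, and at most $4J$ critical points.
\end{proof}

\section{Proof of inequality (\ref{main}).\label{proofmain}}

In this section, constants depend only on $f$, and $q=q_n$ is large. We write $T(r)$ for the characteristic of the given function, and we set $L=\frac12\log q_{n+1}$.

\subsection{Normalization.}

Let $\Delta_1\Subset\Delta_2\Subset\C$ be the images of two small round disks centered at $0$ under a linearizing map. As $f$ is not a M\"obius map, some $z_1\in\C\setminus\overline\Delta_2$ is mapped into $\Delta_1$. We conjugate by $z\mapsto z/(z-z_1)$ and keep the same notation. Now $f$ is meromorphic on $\S\setminus\{1\}$, we have $1\notin\overline\Delta_2$, and $f(\infty)\in\Delta_1$. Fix $b,M>0$ such that
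$$\overline\D_b\subset\Delta_1,\qquad\Delta_2\cup B(1,1)\subset\D_M,\qquad f(\S\setminus\D_M)\subset\Delta_1.$$
On $\Delta_1$, we have $|f^q-\id|\leq Ce^{-2L}$. Fix $\eta\in(0,1/10)$ so small that
\begin{equation}\label{eta}
y\in\Delta_1\ \text{ and }\ |y-z|\leq\eta|z|\quad\Longrightarrow\quad z\in\Delta_2.
\end{equation}
Let $\eta'$ be given by lemma \ref{cell}, and let $\Lambda=\log(1/\eta')$.

By lemma \ref{cap}, for small $r$ there is a $(1+r)$-quasiregular map $g_r:\S\to\S$, equal to $f$ outside $B(1,r)$, with at most
$$N(r)=\frac{C\,T(r^{-4})}{\log(1/r)}\geq1$$
critical values. If $r\leq q^{-2}$, the iterates $g_r^j$ with $j\leq3q$ are $(1+\eta')$-quasiregular.

We shall prove that for $t\geq C\log q$,
\begin{equation}\label{goal}
L\leq Cq\,N(e^{-t})\qquad\text{or}\qquad L\leq\frac{Cq^2}t\,N(q^{-C}).
\end{equation}
This gives (\ref{main}), after replacing $t$ with $t/4$.

\subsection{The first domain.}

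Let $r=e^{-t}$, $g=g_r$ and $G=g^q$. Let $E$ consist of $0$, $1$ and the finite critical values of $G$. It has at most $m=3qN(r)$ points. Choose a circle $\Gamma$ centered at $0$, of radius in $[b/2,b]$, at distance at least $b/(5m)$ from $E$. We may assume that $L/m$ is large, since otherwise (\ref{goal}) holds. Define
$$U=\big\{z:\ |G(z)-z|<d(z),\ \text{ and }|g^j(z)|<M,\ |g^j(z)-1|>r\ \text{ for }0\leq j<3q\big\}.$$
On $U$, we have $g^j=f^j$ for $j\leq3q$. Let $\omega$ be the harmonic measure of $\Gamma$ in $U$. The function $\log(|G-\id|/d)$ is subharmonic on $U$, being the maximum of the functions $\log|(G(z)-z)/(z-a)|$ for $a\in E$. By section \ref{harmonic},
\begin{equation}\label{two}
|G-\id|\leq e^{-L\omega}d,\qquad|f^{k+q}-f^k|\leq2Me^{-L\omega}\quad(0\leq k<2q)\qquad\text{on }U.
\end{equation}

Let $s=\Lambda/L$ and $V=\{\omega>s\}$. This domain contains $\Gamma$, which surrounds the point $0\in E$. So every point of $V$ is $\eta'$-good for $G$. Let $V^+$ be the set of points at $d$-distance less than $10$ from $V$. By lemma \ref{cell}, the sets $V^+$, $G(V^+)$ and $G^2(V^+)$ lie in a set on which $G$ is injective and $|G(z)-z|\leq\eta d(z)\leq\eta|z|$. This has two consequences.

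First, $g^j$ is injective on $V^+$ for $j\leq3q$. Second, $|g^j|<M$ on $V^+$ for $j<3q$. Indeed, let $z$ be in one of the three sets, with $|g^i(z)|\geq M$ for some $i<q$. Then $G(z)\in\Delta_1$, so $z\in\Delta_2$ by (\ref{eta}). This is impossible, as $\Delta_2\subset\D_M$ is invariant.

Let $v$ be given by lemma \ref{test} for $V$. Let $\chi_0$ vanish on $B(1,2r)$, equal $1$ outside $B(1,\sqrt r)$, and be affine in $\log|z-1|$ in between. Set $\chi=\min_{0\leq j<3q}\chi_0\circ g^j$. By injectivity,
$$\int_{V^+}|\nabla\chi|^2\leq\frac{Cq}t.$$
The function $v\chi$ belongs to $H^1_0(U)$ and equals $1$ on $\Gamma$. Let $s'$ be the supremum of $\omega$ on $U\cap\{\chi<1\}$, or $0$ if this set is empty. By (\ref{flux}) and the Cauchy--Schwarz inequality,
$$\mathcal E\leq C\sqrt{s\,\mathcal E\,m}+C\sqrt{s'\,\mathcal E\,q/t}.$$
Now $\mathcal E\geq c$, and $sm=\Lambda m/L$ is small. So $s'\geq ct/q$. Hence, for $\sigma=c't/q$ with a suitable $c'>0$, there is $z_*\in U$ with
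$$\omega(z_*)\geq4\sigma\qquad\text{and}\qquad\chi(z_*)<1.$$
We have $\sigma\geq1/q$. We may assume that $\ell=L\sigma\geq q$, since otherwise (\ref{goal}) holds. In particular, $\sigma>s$. By (\ref{two}), there is $j<q$ such that the points $y_k=f^{j+k}(z_*)$ satisfy
$$|y_0-1|\leq\sqrt r+4Me^{-q},\qquad|y_q-y_0|\leq2Me^{-q}.$$
As $y_q\notin\Delta_2$, none of $y_0,\ldots,y_q$ is in $\Delta_2$.

It remains to prove that $\ell\leq CqN(q^{-C})$.

\subsection{Circles in the first domain.}

\begin{lemma}\label{circles}
Let $\sigma'\geq\sigma$, $i<3q$, and $z\in U$, with $\omega(z)\geq2\sigma'$ and $f^i(z)\notin\Delta_2$. The circles of center $f^i(z)$ and radius at most $1/q$ are contained in $f^i(\{\omega>\sigma'\})$, except for a set of radii of logarithmic measure at most $3\log q$.
\end{lemma}

\begin{proof}
The map $f^i$ is univalent on $\{\omega>\sigma'\}$. In the image of this domain, the harmonic measure of $f^i(\Gamma)$ at $f^i(z)$ is at least $\sigma'\geq1/q$. The curve $f^i(\Gamma)\subset\Delta_1$ is at distance more than $1/q$ from $f^i(z)$. Apply proposition \ref{beurling}.
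\end{proof}

\begin{lemma}\label{holder}
There is a constant $A\geq2$ with the following property. Let $z,z'\in V$ with $\omega(z)\geq2\sigma$. If $f^i(z)$ and $f^i(z')$ are in $B(1,q^{-A})$ for some $i<3q$, then $|f^k(z)-f^k(z')|\leq q^{-10}$ for all $k<3q$.
\end{lemma}

\begin{proof}
We may assume $z\neq z'$. Consider the circles in $f^i(V)$ with center $f^i(z)$ and radius between $2q^{-A}$ and $1/q$. By lemma \ref{circles}, this family has modulus at least $(A-5)(\log q)/2\pi$. The univalent map $f^k\circ(f^i|_V)^{-1}$ carries it to a family of Jordan curves in $\D_M$ that separate $\{f^k(z),f^k(z')\}$ from $f^k(\Gamma)$.

Let $\delta=|f^k(z)-f^k(z')|$, and equip $\D_M$ with the metric $|dy|/\max(|y-f^k(z)|,\delta)$. Each of our curves surrounds either the two points or $f^k(\Gamma)$, whose diameter is bounded below. So it has length at least $c$. The area is at most $2\pi\log(2M/\delta)+\pi$. Hence $(A-5)\log q\leq C\log(4M/\delta)$, which gives the result for large $A$.
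\end{proof}

We now require $t\geq(2A+16)\log q$, and we set $\hat r=q^{-A-6}$. By lemma \ref{circles}, there is a disk $B_0$ centered at $y_0$, of radius in $[q^{-A-5},q^{-A-1}]$, whose boundary lies in $f^j(\{\omega>2\sigma\})$. Then
$$B(1,\hat r)\Subset B_0\Subset B(1,q^{-A}),$$
and lemma \ref{holder} gives
\begin{equation}\label{tiny}
f^k(\partial B_0)\subset\overline B(y_k,q^{-10})\qquad(1\leq k\leq q).
\end{equation}

\subsection{The second domain.}

Let $\hat g=g_{\hat r}$ and $\hat G=\hat g^q$. Let $\hat E$ consist of $0$, $y_1,\ldots,y_q$ and the finite critical values of $\hat G$. It has at most $\hat m=3qN(\hat r)$ points. Let $\hat d$ be the distance to $\hat E$. We assume that $\ell/\hat m$ is large and seek a contradiction.

Choose a circle $\hat\Gamma$ for $\hat E$ as we chose $\Gamma$ for $E$. For $1\leq k\leq q$, lemma \ref{circles} provides a disk $B_k$ centered at $y_k$, of radius in $[q^{-6},q^{-2}]$, whose boundary lies in $f^{j+k}(\{\omega>2\sigma\})$. The admissible radii have Lebesgue measure at least $q^{-6}$, so we can also require $\hat d\geq q^{-6}/(5\hat m)$ on $\partial B_k$.

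Let $H$ be the union of the disks $\overline B_k$, $1\leq k\leq q$, and of the bounded components of the complement of this union. The components of $H$ have diameter at most $2/q$, so $H$ is disjoint from $\Delta_1$. Each of them has connected boundary. By (\ref{two}),
\begin{equation}\label{onholes}
|f^q-\id|<e^{-\ell}\hat d\qquad\text{on }\hat\Gamma\cup\partial H.
\end{equation}

\begin{lemma}\label{avoid}
If $z\in\partial H$ and $0\leq i<q$, then $f^i(z)\notin\overline B_0$.
\end{lemma}

\begin{proof}
Write $z=f^{j+k}(x)$ with $\omega(x)>2\sigma$, and assume $f^{j+k+i}(x)\in\overline B_0$. The domain $\{\omega>2\sigma\}$ contains $\Gamma$, so it also contains a point $x'$ with $f^{j+k+i}(x')\in\partial B_0$. Let $z'=f^{j+k}(x')$. The three distances
$$|z-z'|,\qquad|z'-f^q(z')|,\qquad|f^q(z')-y_{q-i}|$$
are at most $q^{-10}$, by lemma \ref{holder}, (\ref{two}) and (\ref{tiny}) respectively. Thus $z\in B_{q-i}$, which is absurd.
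\end{proof}

Consequently $\hat G=f^q$ near $\partial H$. Define
$$u=-\ell\ \text{ on }H,\qquad u=\max\Big(-\ell,\ \log\frac{|\hat G-\id|}{\hat d}\Big)\ \text{ on }\C\setminus(H\cup\hat E).$$
By (\ref{onholes}), $u=-\ell$ near $H$ and on $\hat\Gamma$. Let $\hat U$ be the component of $\{u<\log\frac12\}$ that contains $\hat\Gamma$. Since $\hat G$ maps $\S\setminus\D_M$ into $\Delta_1$, we have $\hat U\subset\D_{2M}$.

\begin{lemma}
The function $u$ is subharmonic on $\hat U$.
\end{lemma}

\begin{proof}
It suffices to show that $\hat g^i(z)\notin\overline B_0$ for $z\in\hat U\setminus H$ and $0\leq i<q$, since $\hat G=f^q$ is then holomorphic near $z$. This property holds on $\hat\Gamma\cup\partial H$. Join this set to $z$ by a path that, after its starting point, stays in $\hat U\setminus H$. Let $z'$ be the first point of the path where the property fails, if there is one.

The points $\hat g^i(z')$, $0\leq i<q$, are outside $B_0$, and one of them is on $\partial B_0$. By (\ref{tiny}), $|\hat G(z')-y_k|\leq q^{-10}$ for some $k\in[1,q]$. But $|\hat G(z')-z'|<\frac12|z'-y_k|$, because $y_k\in\hat E$. Hence $|z'-y_k|\leq2q^{-10}$ and $z'\in H$, a contradiction.
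\end{proof}

Let $\hat\omega$ be the harmonic measure of $\hat\Gamma$ in $\hat U$, with Dirichlet integral $\hat{\mathcal E}$. Let $\hat V=\{\hat\omega>\Lambda/\ell\}$. Since $u\leq-\ell\hat\omega$, we have $u\leq\log\eta'$ on $\hat V$.

Every point of $\partial H$ is $\eta'$-good for $\hat G$ and $\hat E$, because its component in $\partial H$ surrounds a point of $\hat E$. Every point of $\hat V\setminus H$ is $\eta'$-good as well. Indeed, join it to $\hat\Gamma$ in $\hat V$, stop when the path first meets $\hat\Gamma\cup\partial H$, and append the component of $\hat\Gamma\cup\partial H$ that is reached.

A point within $\hat d$-distance $10$ of $\hat V\setminus\hat E$ therefore lies either in $H$ or within $\hat d$-distance $10$ of a good point. By lemma \ref{cell}, $u\leq\log\eta$ at all such points. So they belong to $\hat U$.

The function given by lemma \ref{test} for $\hat V$ thus belongs to $H^1_0(\hat U)$. Its gradient vanishes almost everywhere on $\hat V$. By (\ref{flux}),
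$$\hat{\mathcal E}\leq C\sqrt{(\Lambda/\ell)\,\hat{\mathcal E}\,\hat m}.$$
Since $\hat{\mathcal E}\geq c$, we get $\ell\leq C\hat m$, the desired contradiction. Hence $Lt/q\leq CqN(\hat r)$. This proves (\ref{goal}) and proposition \ref{upper}. \qed

\appendix

\section{Results used in the proofs.}

The first result is Siegel's theorem, in the form given by the usual Newton scheme \cite{SM}.

\begin{proposition}\label{siegel}
For $0<\rho'<\rho$, there is $c>0$ with the following property. Let $|\lambda|=1$ and $0<\gamma\leq1$, with $|\lambda^j-1|\geq\gamma/j$ for all $j\geq1$. Let $g(w)=\lambda w+O(w^2)$ be holomorphic on $\D_\rho$, with $|g(w)-\lambda w|\leq c\gamma$. Then every orbit starting in $\D_{\rho'}$ remains in $\D_\rho$.
\end{proposition}

Since we use the linear dependence on $\gamma$, we recall where it comes from. Write $g=\lambda\,\id+\tilde g$ and $e=\sup|\tilde g|/\gamma$. The solution of $h(\lambda w)-\lambda h(w)=\tilde g(w)$ is $O(e\delta^{-2})$ on a disk whose radius is smaller by $\delta$. Conjugating by $\id+h$ replaces $e$ with $O(e^2\delta^{-3})$ on a disk whose radius is smaller by $O(\delta)$. This recursion does not involve $\gamma$.

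The next result is due to Zhang \cite{Z}.

\begin{proposition}\label{zhang}
A fixed Siegel disk of a rational map of degree at least $2$, with rotation number of bounded type, has a critical point on its boundary.
\end{proposition}

The following is a case of Cartan's minimum modulus theorem \cite[Chapter I, Theorem 11]{L}.

\begin{proposition}\label{cartan}
If $h$ is holomorphic and bounded by $1$ on $\D_{12\rho}$, then $|h|\geq|h(0)|^C$ on some circle centered at $0$ of radius in $[\rho,2\rho]$. The constant $C$ is universal.
\end{proposition}

The last result is the Beurling--Tsuji estimate \cite[Theorem III.67]{T}.

\begin{proposition}\label{beurling}
Let $W$ be a plane domain, $y\in W$ and $\rho>0$. Let $\lambda$ be the logarithmic measure of the set of $r<\rho$ for which $\partial B(y,r)\not\subset W$. The harmonic measure of $\partial B(y,\rho)$ at $y$ in $W\cap B(y,\rho)$ is at most $Ce^{-\lambda/2}$, with $C$ universal.
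\end{proposition}

\end{document}
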